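\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\PD}{PD}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CPbar}{\overline{\mathbb{CP}}{}^2}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Product and Coproduct on Periodic Floer Homology of Dehn Twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

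\begin{document}
\maketitle

\begin{abstract}
We determine the pair-of-pants product and coproduct on the periodic Floer homology of the powers of a nonseparating Dehn twist on a closed surface. The result holds in every degree, in every positive genus and for all integer exponents, over the Novikov field of characteristic two. Yao and Zhao computed these operations for fixed point Floer homology, which is the degree one case, and asked about higher degrees. The answer combines an explicit deformation of the cohomology ring of a symmetric product with the multiplication rule for theta functions on the Tate curve, whose parameter turns out to be the $U$-map. The operations are defined through Seiberg--Witten theory, and we compute them using relative invariants of Lefschetz fibrations.
\end{abstract}
\tableofcontents

\section{Introduction}
Yao and Zhao \cite{YZ} found the product and coproduct on the fixed point Floer homology of the powers of a Dehn twist, and proposed the same problem for periodic Floer homology. We solve that problem, in all degrees, for a nonseparating twist on a closed surface.

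\subsection{Periodic Floer homology}
Let $\Sigma$ be a closed connected symplectic surface of genus $g$ and area $1$. Our coefficients lie in the Novikov field $\Lambda$ of series $\sum n_iq^{t_i}$, where $n_i\in\F$, $t_i\in\R$ and $t_i\to\infty$.

Let $\psi$ be a symplectomorphism of $\Sigma$ whose periodic orbits are nondegenerate. The area form induces a closed $2$-form $\omega_\psi$ on the mapping torus
\[
Y_\psi=[0,1]\times\Sigma/\big((1,p)\sim(0,\psi(p))\big).
\]
The periodic Floer complex of degree $d$ is generated by finite collections of periodic orbits with multiplicities, of total period $d$, in which hyperbolic orbits have multiplicity one. The differential counts holomorphic currents $C$ in $\R\times Y_\psi$ of ECH index one, with weight $q^{\int_C\omega_\psi}$; see \cite{HS,LT}. We write $HP_*(\psi,d)$ for the homology and $HP^*(\psi,d)$ for its dual. For $d=1$ the generators are the fixed points of $\psi$.

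Hutchings and Sullivan \cite{HS} computed these groups for powers of a Dehn twist, assuming in the closed case that the genus is large compared with $d$. Jabuka and Mark \cite{JM} studied the corresponding Heegaard Floer groups in non-torsion spin$^c$ structures. Lee and Taubes \cite{LT} proved that periodic Floer homology is isomorphic to a perturbed version of monopole Floer cohomology.

\subsection{Product and coproduct structures}
Suppose that $g\ge1$, and let $\gamma\subset\Sigma$ be a nonseparating simple closed curve. Let $\tau$ be the standard area-preserving positive Dehn twist supported in an annulus about $\gamma$, and let $\phi$ be a nondegenerate Hamiltonian perturbation of $\tau$.

For $m,n\ge1$, pull back $Y_\phi\to S^1$ by a map from the pair of pants to $S^1$ which covers $S^1$ with degrees $m$, $n$ and $m+n$ on the three ends. There are two such bundles, according to whether the third end is the only negative end or the only positive end. They are denoted $X_{m,n}$ and $X^{m,n}$ in \cite{YZ}, and they induce the \emph{product} and the \emph{coproduct}
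\begin{align}
\bullet&:HP_*(\phi^m,d)\otimes HP_*(\phi^n,d)\longrightarrow HP_*(\phi^{m+n},d),\\
\Delta&:HP_*(\phi^{m+n},d)\longrightarrow HP_*(\phi^m,d)\otimes HP_*(\phi^n,d).
\end{align}
In higher degree, multiple covers obstruct a direct definition by counting curves. Following Chen \cite{Ch1}, we define these maps to be the Seiberg--Witten cobordism maps, summed over spin$^c$ structures and transported by the Lee--Taubes isomorphism. Section \ref{setup} gives the details.

The computation of \cite{YZ} was applied to mirror symmetry for nodal curves in \cite{JYZ1}, and its confinement results were extended to higher-dimensional twists in \cite{JYZ2}. These papers concern fixed points. In higher degree, Usher \cite{U} constructed analogous operations using symmetric products, Chen \cite{Ch2} studied the map induced by an elementary Lefschetz fibration, and Mu\~noz and Wang \cite{MW} computed the Seiberg--Witten--Floer ring of $S^1\times\Sigma$ in non-torsion spin$^c$ structures. We know of no earlier computation of $\bullet$ or $\Delta$ with $d\ge2$.

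\subsection{Main results}
We first describe the algebra in which the answer is written. Choose a symplectic basis $\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$ of $H_1(\Sigma;\Z)$ with $\alpha_g=[\gamma]$. Put
\begin{equation}
\bA=\F[U]\otimes{\textstyle\bigwedge^*}H_1(\Sigma;\F),\qquad
\Phi=U^{d+1-2g}\prod_{k=1}^g(U+\alpha_k\beta_k)\in\bA[U^{-1}].
\end{equation}
The ring $\bA$ is commutative, and $\Phi$ is a unit of $\bA[U^{-1}]$. Let $\widehat\bA$ be the ring of series $\sum z_iq^{t_i}$ with $z_i\in\bA$ and $t_i\to\infty$. Define
\begin{equation}\label{defA}
A=A_{g,d}=\widehat\bA\big/\{(\Phi+q)f\mid f\in\widehat\bA,\ \Phi f\in\widehat\bA\},\qquad
\Tr(z)=\sum_{n\ge0}q^n\Res(z\Phi^{-n-1}),
\end{equation}
where $\Res$ is the coefficient of $U^{-1}\alpha_1\beta_1\cdots\alpha_g\beta_g$. We show in Section \ref{identity} that $(A,\Tr)$ is a Frobenius algebra over $\Lambda$, that it is isomorphic to $HP^*(\mathrm{id},d)$, and that its dimension is
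\begin{equation}
h(g,d)=\sum_{i=0}^d(d+1-i)\binom{2g}{i}.
\end{equation}
At $q=0$ the relations in (\ref{defA}) are Macdonald's relations \cite{Mac} for $H^*(\mathrm{Sym}^d\Sigma;\F)$. Deformations of this kind appear in \cite{BT,MW}.

Let $\xi\in A$ be the class of $\gamma$. Since $\xi^2=0$, the ideal $\xi A$ lies in the annihilator $\Ann(\xi)$. For every $m\ge1$ we will construct an isomorphism of $A$-modules
\begin{equation}\label{decomposition}
HP_*(\phi^m,d)\cong\Ann(\xi)\,e^m_0\oplus\bigoplus_{i=1}^{m-1}\xi A\,e^m_i,
\end{equation}
where the symbols $e_i^m$ label the summands. Write $\proj$ and $\iota$ for the projection onto and the inclusion of the first summand.

\begin{theorem}\label{product}
Let $\Sigma$ be closed of genus $g\ge1$, let $\gamma$ be nonseparating, and let $d,m,n\ge1$. Under (\ref{decomposition}), the product $\bullet$ is the composite
\begin{equation}
HP_*(\phi^m,d)\otimes HP_*(\phi^n,d)\xrightarrow{\proj\otimes\proj}\Ann(\xi)^{\otimes2}\longrightarrow\Ann(\xi)\xrightarrow{\ \iota\ }HP_*(\phi^{m+n},d),
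\end{equation}
where the middle arrow is multiplication in $A$. It is nonzero exactly when $d\le2g-2$.
\end{theorem}

For the coproduct we need some power series. If $s=am+b$ with $a,b\in\Z$ and $0\le b<m$, set
\begin{equation}
Q_m(s)=\tfrac12ma(a-1)+ab.
\end{equation}
Given $m,n\ge1$ and indices $0\le i<m$, $0\le j<n$, $0\le k<m+n$, define
\begin{equation}\label{constants}
c_{ij}^k(U)=\sum_{\substack{c\in\Z\\ i+j+cn\equiv k\ (\mathrm{mod}\ m+n)}}U^{\,Q_m(i)+Q_n(j+cn)-Q_{m+n}(i+j+cn)}\ \in\F[[U]].
\end{equation}
The exponents are nonnegative and grow quadratically in $c$, and every power series in $U$ converges in $A$. Let $\Delta_A:A\to A\otimes A$ be the transpose of multiplication with respect to the pairing $\Tr(ab)$.

\begin{theorem}\label{coproduct}
Under the hypotheses of Theorem \ref{product}, the coproduct is given on each summand of (\ref{decomposition}) by
\begin{equation}\label{coproduct formula}
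\Delta(a\,e_k^{m+n})=\sum_{i=0}^{m-1}\sum_{j=0}^{n-1}\Delta_A\big(c_{ij}^k(U)\,a\big)\,(e_i^m\otimes e_j^n).
\end{equation}
\end{theorem}

Both theorems are parts of one statement, which allows exponents of either sign. Put $R_m=HP^*(\phi^m,d)$ for $m\in\Z$. Duality identifies $R_{-m}$ with $HP_*(\phi^m,d)$, and the pair-of-pants maps make $R=\bigoplus_{m\in\Z}R_m$ a graded algebra.

\begin{theorem}\label{ring}
Let $\Sigma$ be closed of genus $g\ge1$, let $\gamma$ be nonseparating, and let $d\ge1$. Then $R$ is commutative, $R_0\cong A$, and for $m\ge1$ there are classes $\theta_{m,i}\in R_m$ with
\begin{equation}\label{positive part}
R_m=(A/\xi A)\,\theta_{m,0}\oplus\bigoplus_{i=1}^{m-1}\big(A/\Ann(\xi)\big)\,\theta_{m,i}.
\end{equation}
The multiplication is $A$-bilinear, and for $m,n\ge1$ it is given by
\begin{align}
\theta_{m,i}\,\theta_{n,j}&=\textstyle\sum_kc_{ij}^k(U)\,\theta_{m+n,k},\label{theta product}\\
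(ae^m_i)(be^n_j)&=\delta_{i0}\delta_{j0}\,ab\,e_0^{m+n},\label{negative product}\\
(ae_i^m)\,\theta_{m,j}&=\delta_{ij}\,a,\label{mixed0}\\
(ae_k^{m+n})\,\theta_{n,j}&=\textstyle\sum_ic_{ij}^k(U)\,a\,e_i^m,\label{mixed1}\\
(ae_i^m)\,\theta_{m+n,k}&=\delta_{i0}\delta_{k0}\,a\,\theta_{n,0}.\label{mixed2}
\end{align}
\end{theorem}

\begin{remark}
Let $d=1$ and $g\ge2$. Then $A$ is $H_*(\Sigma;\Lambda)$ with the intersection product, and $U$ is the point class. We have $\Ann(\xi)=H_*(\Sigma\setminus\gamma)$ and $\xi A=H_*(\gamma)$, and $U$ kills both. Only the constant terms of (\ref{constants}) matter; they are listed in (\ref{modU}) below. Our formulas then become those of \cite[Theorems 1.2 and 1.3]{YZ}. Here $\Delta_A$ is the diagonal coproduct if $g\ge3$, and is $1+q^2$ times the diagonal coproduct if $g=2$.

For $d\ge2$ the map $U$ is nonzero on $\xi A$, and the higher terms contribute. For example, if $m=1$ and $n=2$, then $c_{00}^1=1+U+U^5+U^8+\cdots$.
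\end{remark}

\begin{remark}
The series $\sum_{s\equiv i\ (\mathrm{mod}\ m)}U^{Q_m(s)}z^s$ form the standard theta basis of the homogeneous coordinate ring of the Tate curve over $\F[[U]]$; see for example \cite{LP}. Since $Q_m(s+m)=Q_m(s)+s$, their structure constants are exactly (\ref{constants}). By Lemma \ref{xi}, we have $A/\Ann(\xi)\cong A_{g-1,d-1}[\beta]/(\beta^2)$. Thus, modulo $\Ann(\xi)$, the positive part of $R$ is the base change of the coordinate ring of the Tate curve to this algebra. For $d>2g-2$ we have $\Ann(\xi)=\xi A$, and no quotient is needed.

For $d=1$ and $g\ge2$ the parameter $U$ vanishes, which gives the nodal cubic of \cite{JYZ1}. For $d=g=1$ it equals $q$, which gives the theta functions familiar from mirror symmetry for the torus \cite{Z,LP}.
\end{remark}

\subsection{Strategy of the proof}
For $m\ge1$, the mapping torus of $\phi^m$ bounds a Lefschetz fibration over the disc with $m$ parallel vanishing cycles. Its spin$^c$ structures of degree $d$ are indexed by $\lambda\in\Z^m/\Z(1,\dots,1)$, and each has a relative invariant $\theta_\lambda\in R_m$. Gluing two such fibrations to a pair of pants gives a third, so the composition law multiplies these classes. The fibration contains spheres of square $-2$. They let us write each $\theta_\lambda$ as a power of $U$ times one of $m$ standard classes, and this produces the series (\ref{constants}).

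It remains to show that the standard classes generate $R_m$ over $A$, and to find their annihilators. We use the surgery exact triangle along $\gamma$. Its third term has dimension at most $2h(g-1,d-1)$, which is also the rank of multiplication by $\xi$ on $A$. This equality determines $R_1$, and the higher $R_m$ follow by induction. The products with negative exponents are then forced by associativity and duality.

\subsection{Directions for future work}
\textbf{Separating curves and boundary.} The theorems of \cite{YZ} also allow many separating curves, and surfaces with boundary. We do not treat these cases in higher degree. For a separating curve $\xi=0$, so the rank argument above fails.

\textbf{Holomorphic curves.} Our proof does not enumerate holomorphic curves. It would be interesting to see the individual terms of (\ref{constants}) as multisections, in the manner of the explicit sections constructed in \cite{YZ}.

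\subsection{Organization of the paper}
Section \ref{setup} collects the properties of monopole Floer homology that we use. Section \ref{identity} treats the identity map. Section \ref{theta} constructs and multiplies the theta classes, and Section \ref{groups} proves that they generate. Theorem \ref{product} is proved in Section \ref{the product}, and Theorems \ref{coproduct} and \ref{ring} in Section \ref{the coproduct}.

\section{The setup}\label{setup}
Fix $g,d\ge1$, and put $\kappa=2d+2-2g$. Note that $\kappa$ is unchanged when $(g,d)$ is replaced by $(g-1,d-1)$. Fix a disc $D\subset\Sigma$ away from the support of $\tau$, and a $2$-form of integral $1$ supported in the interior of $D$.

\subsection{Monopole Floer homology}
Some of our auxiliary manifolds are not fibered, so we use the following class of manifolds.

\begin{definition}
A \emph{marked $3$-manifold} is a closed oriented $3$-manifold $Y$, each component of which carries an embedded copy of $S^1\times D$ and an integral second homology class $F$ with $\langle\omega,F\rangle=1$. Here $\omega$ is the fixed form on $D$, pulled back and extended by zero.

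A \emph{marked cobordism} is an oriented cobordism $X$ between marked $3$-manifolds, with an embedded copy of $B\times D$ extending the markings, where $B$ is a compact oriented surface. We require the classes $F$ to agree within each component of $X$. A spin$^c$ structure $\s$ is \emph{admissible} if $\langle c_1(\s),F\rangle=\kappa$ on each component.
\end{definition}

Perturb the Seiberg--Witten equations by the closed form $r\omega$, where $r$ is large and the sign is that of \cite{LT}. Pairing the curvature equation with $F$ shows that a marked $3$-manifold has no reducible solutions in an admissible spin$^c$ structure. Count a solution on a marked cobordism with cylindrical ends with weight $q^w$, where
\begin{equation}
w=\frac{i}{4\pi}\int F_{\det}\wedge\omega-\frac{\chi(B)}2
\end{equation}
and $F_{\det}$ is the curvature of the determinant line. The exponent $w$ is additive under gluing. We obtain groups $HM(Y,\s)$ over $\Lambda$ and maps $HM(X,\s)$. We write $HM(Y)$ and $HM(X)$ for their sums over all admissible $\s$.

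\begin{proposition}\label{axioms}
These groups and maps have the following properties.
\begin{enumerate}
\item (Gluing) The space $HM(Y)$ is finite-dimensional, and disjoint unions give tensor products. The cylinder on $Y$ induces the identity, and it gives a perfect pairing of $HM(Y)$ with $HM(-Y)$. For a composite cobordism $X=X_1\cup X_2$,
\[
HM(X_2,\s_2)\circ HM(X_1,\s_1)=\sum_{\s|_{X_1}=\s_1,\ \s|_{X_2}=\s_2}HM(X,\s).
\]
If $X$ is closed, the right side consists of its weighted Seiberg--Witten invariants for a metric with a long neck.
\item (Module structure) For connected $Y$, the ring $\F[U]\otimes\bigwedge^*(H_1(Y;\Z)/\mathrm{torsion})$ acts on each $HM(Y,\s)$, and $U^k\to0$ as $k\to\infty$. On a connected cobordism $X$, the effect of $U$ does not depend on the end at which it acts, and the effect of a loop depends only on its class in $H_1(X;\Z)/\mathrm{torsion}$.
\item (Blow-up) Blow up $X$ away from the marking, with exceptional class $E$. If $\s_k$ extends $\s$ and $\langle c_1(\s_k),E\rangle=2k-1$, then
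\[
HM(X\#\CPbar,\s_k)=U^{k(k-1)/2}HM(X,\s).
\]
\item (Exact triangle) Let $K$ be a knot in a connected marked $Y$, disjoint from $S^1\times D$ and from a surface representing $F$. Let $Y(f)$ denote surgery on $K$ with framing $f$. There is an exact sequence
\[
\cdots\to HM(Y)\to HM(Y(f))\to HM(Y(f+1))\to HM(Y)\to\cdots.
\]
The first map is induced by the $2$-handle along $K$, and the second by the $2$-handle along a $(-1)$-framed meridian of $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
The groups with non-exact perturbations are constructed in \cite[\S\S29--30]{KM}. For cobordism maps, gluing and the module structure see \cite[\S\S25--27]{KM}, and for disconnected ends see \cite[\S2]{KMs}. The blow-up formula is proved in \cite[\S39.3]{KM}. The triangle is \cite[Theorem 2.4]{KMOS}; it is proved, also with local coefficients, in Section 5 of that paper. These references for the maps use exact perturbations. The term $r\omega$ does not change the linearized equations, so transversality and gluing are unaffected. We check the three other places where it enters.

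\emph{Compactness.} Fix the limits of a solution at the ends. Without $r\omega$, the topological energy plus $4\pi^2$ times the index is independent of the spin$^c$ structure and of the homotopy class. Indeed, these two terms change by $-\pi^2$ and $\pi^2$ times the change in $c_1^2$. The perturbation adds to the energy a constant and a positive multiple of $rw$. Hence
\begin{equation}\label{energy}
\mathcal E=C-4\pi^2\ind+C'rw,\qquad C'>0.
\end{equation}
For fixed index, an upper bound on $w$ is therefore an energy bound. It leaves finitely many spin$^c$ structures and homotopy classes, each with a moduli space that is compact up to breaking. So all counts, including those over the families of metrics in the cited proofs, converge in $\Lambda$.

\emph{Reducible solutions.} Besides marked $3$-manifolds, the proofs of (3) and (4) stretch along copies of $S^3$ and $S^1\times S^2$. These bound neighborhoods of exceptional spheres, which are disjoint from the support of $\omega$. On these pieces the equations are unchanged and the contribution to $w$ is zero. The description of the reducible solutions there, and their cancellation in conjugate pairs, are thus the same as before.

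\emph{Power series in $U$.} The energy is bounded below, so (\ref{energy}) shows that $w\to\infty$ as $\ind\to\infty$. The operator $U^k$ is defined by moduli spaces of index $2k$ on a fixed cylinder, so $U^k\to0$. Consequently $\F[[U]]$ acts, and series with constant term $1$ act invertibly. This supplies the last step in the proof of (4), which is the invertibility of $\sum_{k\ge0}U^{k(k+1)/2}$.
\end{proof}

\subsection{The graded algebra}
For $m\in\Z$, let $Y_m$ be the mapping torus of $\tau^m$, marked by $S^1\times D$ and the fiber class. A Hamiltonian isotopy identifies $Y_1$ with $Y_\phi$. The forms $\omega$ and $\omega_\phi$ are cohomologous. Indeed, $H_2(Y_1)$ is generated by the fiber and by tori swept out by curves outside the twist region, and both forms give $1$ on the fiber and $0$ on these tori. Their pullbacks to the bundles below are then cohomologous as well.

By \cite[Theorem 6.2]{LT}, periodic Floer homology of degree $d$ is isomorphic to the monopole Floer cohomology, with this perturbation class and these coefficients, in the spin$^c$ structures with $\langle c_1,F\rangle=\kappa$. Thus
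\begin{equation}
R_m=HP^*(\phi^m,d)\cong HM(Y_m).
\end{equation}
The perturbing forms in \cite{LT,Ch1} differ from ours in the choice of $r$, by exact forms, and by a representative of a multiple of $c_1(\s)$. We identify the resulting theories by the usual continuation maps \cite[\S31]{KM}, and from now on work with $HM(Y_m)$.

Consider flat $\Sigma$-bundles with holonomy in the powers of $\tau$, trivialized along a tree which joins base points on the boundary circles of the base. Over the pair of pants they give a multiplication $R_m\otimes R_n\to R_{m+n}$ for all $m,n\in\Z$. Over the disc they give $1\in R_0$ and $\Tr:R_0\to\Lambda$. By the gluing property, $R=\bigoplus R_m$ is associative with unit $1$. The pairing
\begin{equation}\label{pairing}
R_{-m}\otimes R_m\to\Lambda,\qquad u\otimes x\mapsto\Tr(ux)=\Tr(xu)
\end{equation}
is that of the cylinder, so it is perfect. It identifies $HP_*(\phi^m,d)$ with $R_{-m}$. For $m,n\ge1$, the product $\bullet$ is the multiplication $R_{-m}\otimes R_{-n}\to R_{-m-n}$, and $\Delta$ is the transpose of $R_m\otimes R_n\to R_{m+n}$. Remark \ref{trivialization} will show that these maps do not depend on the trivialization.

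The ring $\bA$ acts on each $R_m$ through the inclusion of a fiber. Proposition \ref{axioms}(2) gives
\begin{equation}\label{central}
(z\cdot1)\,x=z\cdot x=x\,(z\cdot1)\qquad(z\in\bA,\ x\in R).
\end{equation}

\section{The identity map}\label{identity}

\subsection{The algebra \texorpdfstring{$A$}{A}}
Give $U$ degree $2$ and $H_1(\Sigma)$ degree $1$. Put $\sigma_k=\alpha_k\beta_k$ and $\nu_k=U+\sigma_k$, so that $\nu_k^2=U^2$. Let $J$ be the ideal of $\widehat\bA$ appearing in (\ref{defA}). The first lemma holds for all $g,d\ge0$.

\begin{lemma}\label{frobenius}
The function $\Tr$ of (\ref{defA}) descends to $A$, and the pairing $\Tr(ab)$ on $A$ is perfect. The map $\bA\otimes\Lambda\to A$ is onto, and $\dim A=h(g,d)$.
\end{lemma}

\begin{proof}
The sum defining $\Tr((\Phi+q)f)$ telescopes to $\Res(f)$. This is zero for $f\in\widehat\bA$, so $\Tr$ vanishes on $J$.

The products $b=b_1\cdots b_g$ with $b_k\in\{1,\alpha_k,\beta_k,\nu_k\}$ form a basis of $\bA$ over $\F[U]$. Write $|b|$ for the degree; there are $\binom{2g}{i}$ basis elements of degree $i$. Let $b^*$ be obtained from $b$ by exchanging $1$ and $\nu_k$ in each factor. Then $\nu_kb_k^*=U^{2-|b_k|}b_k$, and so
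\begin{equation}\label{star}
\Phi\,b^*=U^{d+1-|b|}\,b.
\end{equation}
Let $V$ be the $\F$-span of the elements $U^ib$ with $0\le i\le d-|b|$. It has dimension $h(g,d)$, and (\ref{star}) gives $\bA=V\oplus(\bA\cap\Phi\bA)$. For $z\in\bA$, write successively $z=v_0+\Phi f_0$ and $f_{k-1}=v_k+\Phi f_k$, with $v_k\in V$ and $f_k\in\bA$. Then
\[
z=\sum_{k\ge0}q^kv_k+(\Phi+q)\sum_{k\ge0}q^kf_k.
\]
Applying this to each coefficient of a series shows that $V$ spans $A$ over $\Lambda$.

Let $\bar b$ be obtained from $b$ by exchanging $\alpha_k$ and $\beta_k$ in each factor. The coefficient of $\sigma_k$ in $b_k(b_k')^*$ is $1$ if $b_k'=\bar b_k$, and is $0$ otherwise. By (\ref{star}), it follows that $\Res(U^ib\cdot U^{i'}b'\cdot\Phi^{-1})$ is $1$ exactly when $b'=\bar b$ and $i+i'=d-|b|$. So the Gram matrix of $\Tr$ on our basis of $V$ has entries in $\F[[q]]$ and is a permutation matrix modulo $q$. It is invertible, which proves the lemma.
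\end{proof}

\begin{lemma}\label{xi}
For $g,d\ge1$ the following hold.
\begin{enumerate}
\item $A/\Ann(\xi)\cong A_{g-1,d-1}[\beta]/(\beta^2)$. In particular $\dim\xi A=2h(g-1,d-1)$.
\item $U\Ann(\xi)\subset\xi A$.
\item The ideals $\xi A$ and $\Ann(\xi)$ are orthogonal complements of one another for the trace pairing, and $\dim(\Ann(\xi)/\xi A)=\binom{2g-2}{d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use primes for the objects attached to $(g-1,d-1)$, and write $\beta=\beta_g$. We have $\Phi=\Phi'(1+\xi\beta/U)$. Hence, for $z\in\widehat\bA'$,
\begin{equation}\label{reduce}
\Tr(\xi\beta z)=\Tr'(z),\qquad\Tr(\xi z)=\Tr(\beta z)=0.
\end{equation}
Write an element of $\widehat\bA$ as $x\equiv x_0+\beta x_1$ modulo $\xi$, with $x_0,x_1\in\widehat\bA'$. Then $\Tr(\xi xy)=\Tr'(x_0y_1+x_1y_0)$. By Lemma \ref{frobenius}, $\xi x$ vanishes in $A$ if and only if $x_0,x_1\in J'$. This proves (1).

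Suppose that $x_0,x_1\in J'$. By (\ref{reduce}), $\beta x_1$ pairs trivially with everything, so it vanishes in $A$. Write $x_0=(\Phi'+q)f$ with $f,\Phi'f\in\widehat\bA'$. Then $\Phi Uf\in\widehat\bA$, and so $J$ contains
\[
(\Phi+q)Uf=Ux_0+\xi\beta\,\Phi'f.
\]
Thus $Ux_0\in\xi A$, which proves (2).

The first assertion of (3) holds because the pairing is perfect. By (1), the dimension in question is $h(g,d)-4h(g-1,d-1)$. Now use $\sum_dh(g,d)t^d=(1+t)^{2g}/(1-t)^2$ and $(1+t)^2-4t=(1-t)^2$.
\end{proof}

\subsection{The Floer homology of the product bundle}
Let $\Sigma'$ be a closed surface of genus $g-1$, and mark $S^1\times\Sigma'$ in the same way as $Y_0=S^1\times\Sigma$.

\begin{lemma}\label{bound}
We have $\dim R_0\le h(g,d)$ and $\dim HM(S^1\times\Sigma')\le h(g-1,d-1)$.
\end{lemma}

\begin{proof}
Take the time-one map of a sufficiently small perfect Morse function on $\Sigma$, and perturb it to be nondegenerate. Its periodic orbits of period at most $d$ are two elliptic and $2g$ hyperbolic fixed points. A generator of degree $d$ consists of $i$ of the hyperbolic points and one of $d+1-i$ choices of elliptic multiplicities. There are $h(g,d)$ generators in all, and the Lee--Taubes isomorphism gives the first bound. On $S^1\times\Sigma'$ the admissible spin$^c$ structures have degree $d-1$, so the same count gives the second.
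\end{proof}

The next argument follows the method of Mu\~noz and Wang \cite{MW}.

\begin{proposition}\label{R0}
The map $z\mapsto z\cdot1$ induces an isomorphism of algebras $A\cong R_0$ which preserves the traces.
\end{proposition}

\begin{proof}
Let $\s_n$ be the canonical spin$^c$ structure of $S^2\times\Sigma$, twisted by $\PD(d[S^2]+n[\Sigma])$. These are the admissible structures, and $\s_n$ has weight $q^n$. By gluing, the Floer-theoretic trace satisfies
\[
\Tr(z\cdot1)=\sum_{n\in\Z}q^n\,SW(\s_n,z).
\]
Use a product metric and stretch the neck in $S^2$. As the area of $S^2$ tends to infinity, the chamber for a given $\s_n$ is decided by pairing with $[\Sigma]$. There the term $r\omega$ dominates $c_1(\s_n)$. We are therefore in Taubes's chamber, that of a large multiple of the K\"ahler form.

The invariants of ruled surfaces in this chamber are given by the wall-crossing formula \cite{LL,OT1,OT2}, as follows. Let $z=U^Nl$, where $l$ is a monomial in the $\alpha_k$ and $\beta_k$. Then $SW(\s_n,z)$ vanishes unless $n\ge0$ and $\deg z=2(d+n(d+1-g))$. In that case it is, modulo $2$, the coefficient of $\sigma_1\cdots\sigma_g$ in $l\prod_k(1+(n+1)\sigma_k)$. Since
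\[
\Phi^{-n-1}=U^{-(n+1)(d+1-g)}\prod_k\big(1+(n+1)\sigma_k/U\big),
\]
this says that $SW(\s_n,z)=\Res(z\Phi^{-n-1})$ for $n\ge0$. So $\Tr(z\cdot1)$ is the trace of (\ref{defA}).

By (\ref{central}), the map $\bA\otimes\Lambda\to R_0$ is a homomorphism. By Lemma \ref{frobenius}, the trace pairing has rank $h(g,d)$ on its image, so Lemma \ref{bound} shows that it is onto. Both $A$ and $R_0$ are therefore the quotient of $\bA\otimes\Lambda$ by the radical of the same pairing.
\end{proof}

We identify $R_0$ with $A$. By (\ref{central}), it is central in $R$.

\section{Theta classes}\label{theta}
For $\lambda\in\Z^m$ put
\[
|\lambda|=\sum_k\lambda_k,\qquad Q(\lambda)=\sum_k\tfrac12\lambda_k(\lambda_k-1)\ge0.
\]
Write $\one=(1,\dots,1)$, and let $\one_i$ be the vector with $i$ ones followed by zeros. If $\lambda'$ is obtained from $\lambda$ by lowering $\lambda_k$ by one and raising $\lambda_l$ by one, then
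\begin{equation}\label{move}
Q(\lambda)-Q(\lambda')=\lambda_k-\lambda_l-1.
\end{equation}
Hence, among the vectors of sum $s$, the function $Q$ is minimized exactly by those whose entries differ by at most one. The minimum is $Q_m(s)$.

\subsection{Spheres of square \texorpdfstring{$-2$}{-2}}
For closed $4$-manifolds, relations of the following type are due to Fintushel and Stern \cite{FS}; see also \cite{OS}. We derive the version that we need from Proposition \ref{axioms}.

\begin{lemma}\label{sphere}
Let $X$ be a connected marked cobordism whose incoming boundary $Y$ is nonempty and connected. Let $S\subset X$ be an embedded sphere of square $-2$, disjoint from the marking. If $\s$ is admissible and $\langle c_1(\s),S\rangle=2p$ with $p\ge1$, then
\[
HM(X,\s)=U^{p-1}HM(X,\s+\PD[S]).
\]
\end{lemma}

\begin{proof}
Join $S$ to $Y$ by an arc which avoids the marking. A regular neighborhood $C$ of the union of $Y$, the arc and $S$ is the trace of $(-2)$-surgery on an unknot. It is a cobordism from $Y$ to $\widetilde Y=Y\#\mathbb{RP}^3$. The two spin$^c$ structures agree outside $C$. Since $H^1(C;\Z)\to H^1(\widetilde Y;\Z)$ is onto, a spin$^c$ structure on $X$ is determined by its restrictions to $C$ and to the complement. By gluing, we may assume that $X=C$.

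For any $p\in\Z$, let $f_p:HM(Y)\to HM(\widetilde Y)$ be the sum of the maps with $\langle c_1,S\rangle=2p$. There is one term for each admissible structure on $Y$, so it suffices to show that $f_p=U^{p-1}f_{p-2}$ for $p\ge1$.

Let $C'$ be the cobordism from $\widetilde Y$ to $Y$ given by a $(-1)$-framed meridian of the unknot. Then $C\cup C'$ is the cylinder on $Y$ blown up twice, with $[S]=E_1-E_2$. A spin$^c$ structure on it consists of a structure $\mathfrak t$ on $Y$ and a vector $\lambda\in\Z^2$, where $\langle c_1,E_k\rangle=2\lambda_k-1$. Its restriction to $C$ records $\mathfrak t$ and $p=\lambda_1-\lambda_2$. Two structures agree on $C'$ exactly when they differ by a multiple of $\PD[S]$, so the restriction to $C'$ records $\mathfrak t$ and $s=\lambda_1+\lambda_2$. Let $f_s'$ be the corresponding map of $C'$, summed over $\mathfrak t$. Gluing and the blow-up formula give
\[
f_s'f_p=\begin{cases}U^{Q\left(\frac{s+p}2,\frac{s-p}2\right)}&\text{if }s\equiv p\pmod2,\\0&\text{otherwise.}\end{cases}
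\]
Taking $s,p\in\{0,1\}$ shows that $(f_0',f_1'):HM(\widetilde Y)\to HM(Y)^{\oplus2}$ is onto. The exact triangle for the $(-2)$-framed unknot gives $\dim HM(\widetilde Y)\le2\dim HM(Y)$, so this map is also injective. Finally, (\ref{move}) gives $f_s'f_p=f_s'U^{p-1}f_{p-2}$ for every $s$ and every $p\ge1$.
\end{proof}

\subsection{Lefschetz fibrations with parallel vanishing cycles}
All framings of copies of $\gamma$ are measured relative to the fiber. Let $W_0=D^2\times\Sigma$. For $m\ge1$, form $W_m$ by attaching $(-1)$-framed $2$-handles along copies of $\gamma$ in $m$ distinct fibers of $\partial W_0$. This is the Lefschetz fibration over the disc with $m$ vanishing cycles equal to $\gamma$, and $\partial W_m=Y_m$.

For $m\ge0$, let $P_m$ be the cobordism starting at $Y_m$ given by a $0$-framed $2$-handle along one more copy of $\gamma$. Put
\[
Z_m=W_m\cup P_m,\qquad Y_\infty=\partial Z_0,\qquad M=HM(Y_\infty).
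\]
The handles avoid the marking, so these are all marked manifolds. Sliding each $(-1)$-framed handle over the $0$-framed one turns its attaching circle into a split $(-1)$-framed unknot. Therefore
\begin{equation}\label{slide}
Z_m\cong Z_0\#m\CPbar.
\end{equation}
We use (\ref{slide}) to identify $\partial Z_m$ with $Y_\infty$, and write $\rho_m=HM(P_m):R_m\to M$.

Let $E_1,\dots,E_m$ be the exceptional classes. Up to homotopy, $W_m$ and $Z_m$ are obtained from $\Sigma$ by attaching discs along $\gamma$. As $\gamma$ is nonseparating, their first homology groups are free. The group $H_2(Z_m)$ has basis $[\Sigma],E_1,\dots,E_m$, and $H_2(W_m)$ is the subgroup spanned by $[\Sigma]$ and the differences $E_k-E_l$. For $k\ne l$, the class $E_k-E_l$ is represented by a sphere of square $-2$ in $W_m\setminus W_0$, made of the cores of two handles and an annulus. It is disjoint from the marking.

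The admissible spin$^c$ structures on $Z_m$ are the structures $\s_\lambda$, $\lambda\in\Z^m$, with $\langle c_1(\s_\lambda),E_k\rangle=2\lambda_k-1$.

\begin{lemma}\label{restrict}
Let $m\ge1$. Every admissible structure on $W_m$ is the restriction of some $\s_\lambda$. The structures $\s_\lambda$ and $\s_\mu$ agree
\begin{enumerate}
\item on $W_m$ if and only if $\lambda-\mu\in\Z\one$;
\item on $P_m$ if and only if $|\lambda|=|\mu|$;
\item on $Y_m$ if and only if $|\lambda|\equiv|\mu|\pmod m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Spin$^c$ structures extend over $2$-handles, which gives the first assertion. For both $Z_m$ and $W_m$ we have $H^2=\mathrm{Hom}(H_2,\Z)$. The difference $\s_\lambda-\s_\mu$ sends $[\Sigma]$ to $0$ and $E_k$ to $\lambda_k-\mu_k$. This gives (1).

The kernels of $H^2(Z_m)\to H^2(P_m)$ and $H^2(W_m)\to H^2(Y_m)$ are the images of $H^2(W_m,Y_m)\cong H_2(W_m)$. Intersection with $[\Sigma]$ is zero, and intersection with the span of the $E_k-E_l$ gives precisely the vectors of sum zero. This proves (2). Together with (1), it proves (3).
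\end{proof}

\begin{definition}
For $m\ge1$ and $\lambda\in\Z^m$, let $\theta_\lambda\in R_m$ be the relative invariant of $(W_m,\s_\lambda)$. For $0\le i<m$ put $\theta_{m,i}=\theta_{\one_i}$, and read the second index modulo $m$. Put $\theta=\theta_{1,0}\in R_1$.
\end{definition}

Since $\gamma$ bounds in $W_m$, Proposition \ref{axioms}(2) gives
\begin{equation}\label{xi kills}
\xi\,\theta_\lambda=0.
\end{equation}

\begin{proposition}\label{theta relations}
For $\lambda\in\Z^m$ and $\mu\in\Z^n$,
\begin{align}
\theta_\lambda\,\theta_\mu&=\sum_{c\in\Z}\theta_{(\lambda,\,\mu+c\one)},\label{concatenate}\\
\theta_\lambda&=U^{Q(\lambda)-Q_m(|\lambda|)}\,\theta_{m,|\lambda|}.\label{straighten}
\end{align}
Consequently (\ref{theta product}) holds.
\end{proposition}

\begin{proof}
Gluing $W_m$ and $W_n$ to the two incoming ends of the pair-of-pants bundle gives $W_{m+n}$. The first $m$ critical points lie in $W_m$ and the last $n$ in $W_n$. By Lemma \ref{restrict}(1), the admissible structures on $W_{m+n}$ which restrict to $\s_\lambda$ and $\s_\mu$ are the $\s_{(\lambda,\mu+c\one)}$, and these are distinct. Gluing gives (\ref{concatenate}).

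Suppose that $p=\lambda_k-\lambda_l\ge1$, and let $\lambda'$ be as in (\ref{move}). The sphere $S$ in the class $E_k-E_l$ has $\langle c_1(\s_\lambda),S\rangle=2p$, and $\s_\lambda+\PD[S]=\s_{\lambda'}$. Apply Lemma \ref{sphere} to the cobordism from $Y_0$ to $Y_m$ inside $W_m$. This cobordism carries $H_2(W_m)$, so gluing $W_0$ back involves no sum over spin$^c$ structures. We obtain
\[
\theta_\lambda=U^{p-1}\theta_{\lambda'}=U^{Q(\lambda)-Q(\lambda')}\theta_{\lambda'}.
\]
Moves with $p\ge2$ lower $Q$, so finitely many of them lead to a vector whose entries differ by at most one. Moves with $p=1$ permute the entries of such a vector. We thus reach $\one_i+c\one$ with $i\equiv|\lambda|\pmod m$, which proves (\ref{straighten}).

For the last assertion take $\lambda=\one_i$ and $\mu=\one_j$. The vector $(\one_i,\one_j+c\one)$ has sum $i+j+cn$, and $Q$ takes the value $Q_m(i)+Q_n(j+cn)$ on it.
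\end{proof}

For $0\le i<m$ and $0\le j<n$, the entries of $(\one_i,\one_j+c\one)$ differ by at most one in just three cases: $c=0$; $c=1$ and $j=0$; $c=-1$ and $i=0$. The constant terms of the structure constants are therefore
\begin{equation}\label{modU}
c_{ij}^k(0)=\delta_{k,i+j}+\delta_{j0}\,\delta_{k,i+n}+\delta_{i0}\,\delta_{k,m+j}.
\end{equation}

The cobordism $P_m$ lets us tell the theta classes apart. For $0\le j<m$, let $\rho_{m,j}:R_m\to M$ be the map of $P_m$ in the restriction of $\s_{\one_j}$.

\begin{lemma}\label{expansion}
For $a\in A$ and $0\le i,j<m$,
\[
\rho_{m,j}(a\theta_{m,i})=\delta_{ij}\,\rho_0(a),\qquad
\rho_m(a\theta_{m,i})=\sum_{c\in\Z}U^{Q_m(i+cm)}\,\rho_0(a).
\]
\end{lemma}

\begin{proof}
By linearity we may assume that $a\in\bA$. The manifold $Z_0$ has only one admissible structure, and its relative invariant with $a$ inserted is $\rho_0(a)$. By (\ref{slide}) and the blow-up formula, the corresponding invariant of $(Z_m,\s_\lambda)$ is $U^{Q(\lambda)}\rho_0(a)$.

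The structures which agree with $\s_{\one_i}$ on $W_m$ are those with $\lambda=\one_i+c\one$. Summing over them gives the second formula. By Lemma \ref{restrict}(2), such a structure agrees with $\s_{\one_j}$ on $P_m$ only if $c=0$ and $i=j$. Since $Q(\one_i)=0$, this gives the first formula.
\end{proof}

\section{The Floer homology of the iterates}\label{groups}
We now prove (\ref{positive part}). Multiplication by $\theta$ is induced by a Lefschetz fibration over an annulus with one critical point, that is, by a $(-1)$-framed $2$-handle along $\gamma\subset Y_m$. Sliding a $0$-framed parallel copy of $\gamma$ over this handle turns it into a $(-1)$-framed meridian. The next cobordism in the surgery triangle is therefore $P_{m+1}$. For $m\ge-1$ we obtain an exact sequence
\begin{equation}\label{triangle}
\cdots\longrightarrow M\longrightarrow R_m\xrightarrow{\ \cdot\,\theta\ }R_{m+1}\xrightarrow{\ \rho_{m+1}\ }M\longrightarrow R_m\longrightarrow\cdots.
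\end{equation}

\subsection{The first iterate}
\begin{lemma}\label{third term}
We have $\dim M\le2h(g-1,d-1)$.
\end{lemma}

\begin{proof}
The standard Kirby diagram of $D^2\times\Sigma$ has $g$ pairs of dotted circles and one $0$-framed knot. It is obtained from $g$ copies of the Borromean rings by taking the connected sum of one component from each. The curve $\gamma$ is a meridian of a dotted circle in the last pair, and its fiber framing is $0$. The $2$-handle of $P_0$ cancels that circle, after which the other circle of the pair splits off. Thus
\[
Z_0\cong(D^2\times\Sigma')\,\natural\,(S^1\times D^3),\qquad Y_\infty\cong(S^1\times\Sigma')\#(S^1\times S^2).
\]
The marking $S^1\times D$ is a neighborhood of a meridian of the knot, and it is unaffected. The class $F$ becomes $[\Sigma']$, since both classes meet this meridian once and have zero intersection with the meridians of the dotted circles.

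The exact triangle for a $(-1)$-framed unknot in $S^1\times\Sigma'$ now gives $\dim M\le2\dim HM(S^1\times\Sigma')$. Apply Lemma \ref{bound}.
\end{proof}

\begin{lemma}\label{first}
The map $A\to R_1$, $a\mapsto a\theta$, is onto with kernel $\xi A$. The map $\rho_0:A\to M$ is onto with kernel $\Ann(\xi)$.
\end{lemma}

\begin{proof}
Take $m=0$ in (\ref{triangle}). By (\ref{xi kills}), the image of $M\to A$ contains $\xi A$. Lemmas \ref{xi}(1) and \ref{third term} give $\dim\xi A\ge\dim M$. So $M\to A$ is injective with image $\xi A$, and exactness gives the first assertion.

Now take $m=-1$. Multiplication by $\theta$ from $R_{-1}$ to $A$ is the transpose of the map just considered. Its image is therefore $(\xi A)^\perp=\Ann(\xi)$, and by exactness this is $\ker\rho_0$. Finally, $\rho_0$ is onto because $\dim A/\Ann(\xi)=\dim\xi A=\dim M$.
\end{proof}

\subsection{Higher iterates}
\begin{proposition}\label{structure}
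For every $m\ge1$, multiplication by $\theta$ is injective on $R_m$, and $R_m=\bigoplus_{i=0}^{m-1}A\theta_{m,i}$. The annihilator of $\theta_{m,0}$ is $\xi A$. For $0<i<m$ the annihilator of $\theta_{m,i}$ is $\Ann(\xi)$.
\end{proposition}

\begin{proof}
\emph{Step 1: generation.} For $m\ge1$, the number $Q_{m+1}(1+c(m+1))$ vanishes only for $c=0$. By Lemma \ref{expansion}, $\rho_{m+1}(a\theta_{m+1,1})$ is an invertible power series in $U$ times $\rho_0(a)$. So $\rho_{m+1}$ maps $A\theta_{m+1,1}$ onto $M$, and (\ref{triangle}) becomes
\[
0\longrightarrow R_m\xrightarrow{\ \cdot\,\theta\ }R_{m+1}\longrightarrow M\longrightarrow0.
\]
This proves injectivity and shows that $R_{m+1}=R_m\theta+A\theta_{m+1,1}$. Induction, starting from Lemma \ref{first} and using (\ref{theta product}), gives $R_m=\sum_iA\theta_{m,i}$ and
\begin{equation}\label{dimension}
\dim R_m=\dim A/\xi A+(m-1)\dim M.
\end{equation}
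The sum is direct, because by Lemma \ref{restrict}(3) its terms lie in different spin$^c$ summands of $R_m$.

\emph{Step 2: the action of $\Ann(\xi)$.} By Lemma \ref{expansion}, the map $(\rho_{m,0},\dots,\rho_{m,m-1}):R_m\to M^{\oplus m}$ sends $\sum a_i\theta_{m,i}$ to $(\rho_0(a_i))_i$. So the annihilator of each $\theta_{m,i}$ lies between $\xi A$ and $\Ann(\xi)$. This map is onto, and its kernel is
\[
K_m=\bigoplus_{i=0}^{m-1}\Ann(\xi)\,\theta_{m,i}.
\]
By (\ref{dimension}), $\dim K_m=\dim(\Ann(\xi)/\xi A)$. The subspace $\Ann(\xi)\theta^m\subset K_m$ has the same dimension, by Lemma \ref{first} and injectivity. Hence
\begin{equation}\label{K}
K_m=\Ann(\xi)\,\theta^m.
\end{equation}

\emph{Step 3: locating $K_m$.} Let $\ell$ be a power of $2$. By (\ref{concatenate}), $\theta^\ell$ is the sum of the $\theta_\lambda$ over all $\lambda\in\Z^\ell/\Z\one$. By Lemma \ref{xi}(2) and (\ref{xi kills}), $U\Ann(\xi)$ kills $R_\ell$. So if $a\in\Ann(\xi)$, formula (\ref{straighten}) shows that $a\theta_\lambda=0$ unless the entries of $\lambda$ differ by at most one. Counting the remaining vectors, we find
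\[
a\theta^\ell=\sum_{i=0}^{\ell-1}\binom{\ell}{i}a\theta_{\ell,i}=a\theta_{\ell,0},
\]
since the other binomial coefficients are even. By (\ref{K}), $\Ann(\xi)\theta_{\ell,i}=0$ for $0<i<\ell$. It follows that $\Ann(\xi)$ kills $\theta_\lambda$ for every nonconstant $\lambda\in\Z^\ell$.

Now let $0<i<m$, and choose such an $\ell$ with $\ell>m$. By (\ref{concatenate}), $\theta_{m,i}\theta^{\ell-m}$ is a sum of classes $\theta_\lambda$ with $\lambda$ nonconstant. It is therefore killed by $\Ann(\xi)$. By injectivity, so is $\theta_{m,i}$. Thus $K_m=\Ann(\xi)\theta_{m,0}$, and the value of $\dim K_m$ forces the annihilator of $\theta_{m,0}$ to be $\xi A$.
\end{proof}

\begin{remark}\label{trivialization}
Changing the trivializations of a pair-of-pants bundle composes its map with the fiberwise action of powers of $\tau$ on the ends. For $m\ne0$ this action on $R_m$ is trivial. To see this for $m>0$, twist every fiber of $W_0$ along a curve parallel to $\gamma$ and disjoint from the attaching regions. This diffeomorphism extends over $W_m$ and acts trivially on $H_2(W_m)$, so it fixes every $\theta_\lambda$. It also acts trivially on $\bA$ modulo $\xi$. Proposition \ref{structure} gives the claim, and the case $m<0$ follows by duality.
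\end{remark}

\section{The product}\label{the product}
For $m\ge1$ and $u\in R_{-m}$, put $u_i=u\theta_{m,i}\in A$. Then $\Tr(u\cdot a\theta_{m,i})=\Tr(u_ia)$. By Lemma \ref{xi}(3), the trace identifies the duals of $A/\xi A$ and $A/\Ann(\xi)$ with $\Ann(\xi)$ and $\xi A$ respectively. Proposition \ref{structure} and the pairing (\ref{pairing}) therefore show that
\[
u\longmapsto\sum_{i=0}^{m-1}u_i\,e_i^m
\]
is an isomorphism from $R_{-m}$ onto the right side of (\ref{decomposition}). This is the isomorphism used in the introduction, and (\ref{mixed0}) holds by definition.

\subsection{Two algebraic observations}
\begin{lemma}\label{commute}
The algebra $\bigoplus_{m\ge0}R_m$ is commutative. If $0\le n\le m$, then $R_n$ commutes with $R_{-m}$.
\end{lemma}

\begin{proof}
By (\ref{straighten}), $\theta_\lambda$ is unchanged by permuting the entries of $\lambda$. It is also unchanged by adding $\one$. So (\ref{concatenate}) is symmetric in $\lambda$ and $\mu$, which gives the first assertion. For $u\in R_{-m}$, $x\in R_n$ and every $y\in R_{m-n}$, we then have $\Tr(uxy)=\Tr(uyx)=\Tr(xuy)$. Hence $ux=xu$.
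\end{proof}

\begin{lemma}\label{span}
If $m,n\ge3$, the multiplication $R_m\otimes R_n\to R_{m+n}$ is onto.
\end{lemma}

\begin{proof}
Let $L$ be the $\F[[U]]$-module generated by the classes $t_k=\theta_{m+n,k}$. By Nakayama's lemma and Proposition \ref{structure}, it suffices to show that the products $\theta_{m,i}\theta_{n,j}$ span $L/UL$. We use (\ref{modU}).

The products with $i,j\ne0$ give every $t_k$ with $2\le k\le m+n-2$. The pairs $(i,j)=(0,1)$, $(0,n-1)$ and $(0,0)$ give
\[
t_1+t_{m+1},\qquad t_{n-1}+t_{m+n-1},\qquad t_0+t_m+t_n.
\]
The indices $m+1$, $n-1$, $m$ and $n$ all lie between $2$ and $m+n-2$. So we also obtain $t_1$, $t_{m+n-1}$ and $t_0$.
\end{proof}

\subsection{Computation of the product}
\begin{proof}[Proof of Theorem \ref{product}]
Put $\bar A=A/(\xi,U)$. For $m\ge1$, define $\varepsilon:R_m\to\bar A$ by $\varepsilon(\sum a_i\theta_{m,i})=a_0$. This is well defined by Proposition \ref{structure}. It is multiplicative, because (\ref{modU}) gives $c_{ij}^0(0)=\delta_{i0}\delta_{j0}$.

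By Lemma \ref{xi}(2), $H=\Ann(\xi)/\xi A$ is an $\bar A$-module. The product in $A$ of two elements of $\Ann(\xi)$ depends only on their classes in $H$, and it is killed by $\xi$ and by $U$. For $u\in R_{-m}$ and $x\in R_m$, the element $ux$ lies in $\Ann(\xi)$. Since $u_i\in\xi A$ for $i\ne0$, we have
\begin{equation}\label{class}
ux=\varepsilon(x)\,u_0\quad\text{in }H.
\end{equation}

We claim that, for all $u\in R_{-m}$, $v\in R_{-n}$ and $x\in R_{m+n}$,
\begin{equation}\label{claim}
uvx=\varepsilon(x)\,u_0v_0\quad\text{in }A.
\end{equation}
Suppose first that $m,n\ge3$. By Lemma \ref{span} we may assume that $x=x''x'$ with $x''\in R_n$ and $x'\in R_m$. The element $vx''\in A$ is central, so (\ref{class}) gives
\[
uvx=(ux')(vx'')=\varepsilon(x')\varepsilon(x'')\,u_0v_0=\varepsilon(x)\,u_0v_0.
\]
Now let $m,n\ge1$ be arbitrary. Multiplication by $\theta^2$ is injective on $R_m$, so its transpose $R_{-m-2}\to R_{-m}$ is onto. Write $u=\tilde u\theta^2$, and likewise $v=\tilde v\theta^2$. Since $\varepsilon(\theta)=1$, formula (\ref{class}) gives $u_0=\tilde u_0$ and $v_0=\tilde v_0$ in $H$. By Lemma \ref{commute} and the case already proved,
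\[
uvx=\tilde u\tilde v\,(\theta^4x)=\varepsilon(x)\,\tilde u_0\tilde v_0=\varepsilon(x)\,u_0v_0.
\]
This proves (\ref{claim}).

Taking $x=\theta_{m+n,k}$ gives $uv=u_0v_0\,e_0^{m+n}$, which is the stated formula. By Lemma \ref{xi}(3), the pairing $\Tr(u_0v_0)$ is perfect on $H$, and $\dim H=\binom{2g-2}{d}$. So the product is nonzero exactly when $d\le2g-2$.
\end{proof}

\section{The coproduct}\label{the coproduct}
\begin{proof}[Proof of Theorem \ref{coproduct}]
The coproduct is the transpose of $R_m\otimes R_n\to R_{m+n}$, and the pairing is given by $\langle ae_i^m,b\theta_{m,j}\rangle=\delta_{ij}\Tr(ab)$. By (\ref{theta product}), for all $b,b'\in A$,
\[
\big\langle\Delta(ae_k^{m+n}),\ b\theta_{m,i}\otimes b'\theta_{n,j}\big\rangle=\Tr\big(c_{ij}^k(U)\,a\,bb'\big).
\]
View the coefficient of $e_i^m\otimes e_j^n$ in $\Delta(ae_k^{m+n})$ as an element of $A\otimes A$. The left side is its pairing with $b\otimes b'$. The right side is the pairing of $\Delta_A(c_{ij}^k(U)a)$ with $b\otimes b'$. The pairing on $A\otimes A$ is perfect, so these two elements are equal. This proves (\ref{coproduct formula}), and shows in particular that each of its terms lies in the appropriate summand.
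\end{proof}

\begin{proof}[Proof of Theorem \ref{ring}]
Propositions \ref{R0} and \ref{structure} describe $R_m$ for $m\ge0$. We have already established (\ref{theta product}), (\ref{negative product}) and (\ref{mixed0}).

To prove (\ref{mixed1}), multiply its left side by $\theta_{m,i}$. By Lemma \ref{commute}, (\ref{theta product}) and (\ref{mixed0}), the result is $c_{ij}^k(U)a$. This is by definition the coefficient of $e_i^m$.

For (\ref{mixed2}), let $u\in R_{-m}$ and $x\in R_{m+n}$. By (\ref{negative product}), $u$ commutes with every $v\in R_{-n}$. Hence
\[
\Tr(uxv)=\Tr(vux)=\Tr(uvx)=\Tr(xuv),
\]
and so $ux=xu$. For $x=\theta_{m+n,k}$, formula (\ref{claim}) shows that this common value is $\delta_{k0}\Tr(u_0v_0)$. That is also the pairing of $v$ with $\delta_{k0}u_0\theta_{n,0}$, which proves (\ref{mixed2}). Together with Lemma \ref{commute} and (\ref{negative product}), the equality $ux=xu$ shows that $R$ is commutative.
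\end{proof}

\end{document}
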